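\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Optimal Coreset Size for Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coreset for Gaussian mixtures is a weighted subset of the data that approximates the log-likelihood of every mixture of $k$ Gaussians in $\R^d$ whose covariance eigenvalues lie in a fixed range. Lucic, Faulkner, Krause and Feldman (JMLR'18) constructed such coresets of size $O(k^6d^4\eps^{-2})$, and the right dependence on $k$ and $d$ has remained open. We show that the optimal size is
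\[
\tilde\Theta\Bigl(k\eps^{-2}\bigl(d+\min\{\sqrt{kd},\ d^2,\ d\eps^{-2}\}\bigr)\Bigr)
\]
whenever $\eps$ is at least inverse polynomial in $k+d$, $k$ is at least a constant, and $d=\Omega(\log k)$.

(1) The lower bound adapts the multi-cluster instance of Huang, Li and Wu for $k$-means. In our instance, the covariance matrix of one component acts on up to $\Theta(d^2)$ clusters at once.

(2) The upper bound holds for all $k,d,\eps$ and is attained by one round of importance sampling. The same algorithm gives size $\tO(kd\eps^{-2})$ for diagonal covariances, which we also prove optimal, and a size independent of $d$ for spherical covariances.
\end{abstract}

\section{Introduction}

We study how far a dataset can be subsampled while keeping its likelihood under all Gaussian mixtures.

\paragraph{Gaussian mixtures.}
A $k$-mixture $\theta$ in $\R^d$ has mixing weights $\xi_i$, means $\mu_i$ and covariances $\Sigma_i$, for $i\in[k]$. Put $Z(\theta)=\sum_i\xi_i\det(2\pi\Sigma_i)^{-1/2}$ and $\zeta_i=\xi_i\det(2\pi\Sigma_i)^{-1/2}/Z(\theta)$, so that $\sum_i\zeta_i=1$. The negative log-likelihood of a set $P$ of $n$ points is $-n\ln Z(\theta)+\sum_{x\in P}\phi_\theta(x)$, where
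\[
\phi_\theta(x):=-\ln\sum_{i=1}^k\zeta_i\exp\Bigl(-\tfrac12(x-\mu_i)^\top\Sigma_i^{-1}(x-\mu_i)\Bigr)\ \ge 0 .
\]
The first term depends on the data only through $n$, so the task is to approximate the second. As in~\cite{FFK,LFKF}, we fix $\lambda\in(0,1]$ and require the eigenvalues of every $\Sigma_i$ to lie in $[\lambda,1/\lambda]$. We consider three covariance types: \emph{full} (no further condition), \emph{diagonal}, and \emph{spherical} ($\Sigma_i=\sigma_i^2I$). For a function $f$ we write $f(P)=\sum_{x\in P}f(x)$.

\paragraph{Coresets.}
A coreset lets a fitting procedure such as EM run on a small weighted sample in place of $P$.

\begin{definition}[Coreset~\cite{FFK,LFKF}]
An $\eps$-coreset of $P$ for a covariance type is a subset $S\subseteq P$ with weights $w:S\to\R_{\ge0}$ such that, for every $k$-mixture $\theta$ of that type,
\[
\sum_{x\in S}w(x)\phi_\theta(x)\in(1\pm\eps)\,\phi_\theta(P).
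\]
\end{definition}

Feldman, Faulkner and Krause~\cite{FFK} introduced these coresets and announced size $O(dk^3\eps^{-2})$. The journal version~\cite{LFKF} proves the bound $O(k^6d^4\lambda^{-4}\eps^{-2})$, through the pseudo-dimension of the functions $\phi_\theta$. We know of no later improvement. For $k$-means, by contrast, the size is well understood. It is $\tO(\min\{k\eps^{-4},k^{3/2}\eps^{-2}\})$~\cite{CLSS,CLSSS,HLW}, and Huang, Li and Wu~\cite{HLW} proved a matching $\Omega(k\eps^{-4})$ for $\eps=\Omega(k^{-1/4})$. A mixture has $\Theta(kd^2)$ parameters, which suggests the size $kd^2\eps^{-2}$. For $k=1$ the task is essentially spectral sparsification, which suggests $kd\eps^{-2}$.

\begin{problem}\label{prob}
How large must an $\eps$-coreset for Gaussian mixtures be, as a function of $k$, $d$ and $\eps$?
\end{problem}

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
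\hline
Covariance & Prior upper bound & Our upper bound & Lower bound\\ \hline
Full & $O(k^6d^4\eps^{-2})$~\cite{LFKF} & $\tO(k\eps^{-2}D(k,d,\eps))$ & $\tilde\Omega(k\eps^{-2}D(k,d,\eps))$ (new)\\ \hline
Diagonal & as above & $\tO(kd\eps^{-2})$ & $\Omega(kd\eps^{-2})$ (new)\\ \hline
Spherical & as above & $\tO(k\eps^{-2}\min\{\sqrt k,d,\eps^{-2}\})$ & as for $k$-means\\ \hline
\end{tabular}
\caption{Coreset sizes for constant $\lambda<1$, with $D$ as in~\eqref{eq:D}. The new lower bounds hold in the range of Theorem~\ref{thm:lb}.}
\label{tab}
\end{table}

\subsection{Our Contributions}

We answer Problem~\ref{prob} up to logarithmic factors for inverse-polynomial $\eps$; see Table~\ref{tab}. Let
\begin{equation}\label{eq:D}
D(k,d,\eps):=d+\min\{\sqrt{kd},\ d^2,\ d\eps^{-2}\}.
\end{equation}

\noindent{\bf Lower bounds:} Our instances are hard for every fixed $\lambda<1$, however close to $1$.

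\begin{theorem}[Coreset lower bound]\label{thm:lb}
Fix $\lambda\in(0,1)$ and an integer $h\ge2$. There are $c,C>0$, depending only on $\lambda$ and $h$, for which the following holds. Suppose that
\[
k\ge2h,\qquad d\ge C\ln k,\qquad (k+d)^{-(h-1)/2}\le\eps\le c .
\]
Then there is a set in $\R^d$ whose $\eps$-coresets for full covariances all have size
\[
\Omega_{\lambda,h}\bigl(k\eps^{-2}D(k,d,\eps)/\log(kd)\bigr).
\]
There is also a set in $\R^d$ whose $\eps$-coresets for diagonal covariances all have size $\Omega_{\lambda,h}(kd\eps^{-2})$.
\end{theorem}

\noindent{\bf Upper bounds:} One sampling procedure serves all three covariance types.

\begin{theorem}[Coreset upper bound]\label{thm:ub}
Let $k,d\ge1$, $\eps\in(0,1/2)$, $\lambda\in(0,1]$ and $\bar\eps=\lambda^2\eps$. Given $n$ points in $\R^d$ and an $O(1)$-approximate $k$-means solution for them, a randomized $O(nkd)$-time algorithm outputs, with probability at least $0.9$, an $\eps$-coreset of total weight $n$ and size
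\begin{itemize}
\item $O\bigl(k\bar\eps^{-2}D(k,d,\bar\eps)\log^6(kd/\bar\eps)\bigr)$ for full covariances;
\item $O\bigl(kd\bar\eps^{-2}\log^6(kd/\bar\eps)\bigr)$ for diagonal covariances;
\item $O\bigl(k\bar\eps^{-2}\min\{\sqrt k,d,\bar\eps^{-2}\}\log^6(k/\bar\eps)\bigr)$ for spherical covariances.
\end{itemize}
\end{theorem}

Thus each of the two guesses above is right in only part of the range. Write $b=\min\{d,\eps^{-2}\}$. For full covariances the optimal size is, up to logarithms,
\[
kd\eps^{-2}\ \text{ if } k\le d,\qquad
k^{3/2}d^{1/2}\eps^{-2}\ \text{ if } d\le k\le db^2,\qquad
kdb\,\eps^{-2}\ \text{ if } k\ge db^2 .
\]
Lower bounds for $k$-means carry over to spherical mixtures (Lemma~\ref{lem:scale}). By~\cite{HLW}, our spherical bound is therefore also tight in high dimension when $\eps=\Omega(k^{-1/4})$.

\subsection{Technical Overview}

Both directions work with functions $f(x)=\min_i\{(x-\mu_i)^\top M_i(x-\mu_i)+\beta_i\}$, where $\beta_i\ge0$. Dilating the data turns $\phi_\theta$ into such a function. Conversely, the Gumbel-max identity (see, e.g.,~\cite{HJ}) writes $\phi_\theta$ exactly as an average of them.

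\subsubsection{Lower bounds}

\paragraph{The $k$-means instance of~\cite{HLW}.}
Take clusters of unit radius around anchors at distance about $t$ from the origin, and make $t^2$ distant copies of this configuration. Serve all copies but one at constant cost per point. Serve the last copy from distance $t$, so that it carries a constant fraction of the total cost. A center at that distance can shift the cost of a point by about $t$, and it can do so separately in $t^2$ different clusters. We keep this architecture.

\paragraph{Using the covariance.}
A matrix $M$ shifts the cost near an anchor $tz$ by $t^2z^\top(M-I)z$. We take $z$ to be a sum of two basis vectors, so that each anchor reads one entry of $M$. With $p\times p$ blocks and $p=t^2$, one component reaches about $dp$ clusters, provided the entries have size about $1/t$. The obstacle is that a $p\times p$ sign matrix can have norm $p$, while the eigenvalue constraint allows only $O(\sqrt p)$. So we cannot prescribe the shifts arbitrarily.

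\paragraph{Our instance.}
We let $h$ components compete for each point, so that its cost depends on the maximum of $h$ signs. Taking differences isolates the product of these signs. We choose $h-1$ of the signs at random and the last one greedily. The greedy signs of each component are then themselves uniformly random, so all the sign matrices have small norm. The greedy step is the one behind Littlewood's mixed-norm inequality~\cite{Lit}, and a similar square-root gain underlies lower bounds for cut sparsifiers~\cite{ACK}.

\subsubsection{Upper bounds}

\paragraph{Chaining on differences.}
We use the chaining method of~\cite{CLSS} in the form given in~\cite{HLW}. It is applied to $f(x)-f(a)$, where $a$ is the approximate $k$-means center serving $x$. On a unit-radius cluster with cost $t^2$ per point, this difference is only $O(t)$.

\paragraph{Bounding the covering number.}
Suppose we must describe one component on a set $J$ of such clusters, to accuracy $\alpha t$. We can list its $O(d^2)$ coefficients. We can instead sketch its matrix to relative error $\alpha/t$, using $\tO(dt^2\alpha^{-2})$ numbers. The third option follows the additive terminal embedding of~\cite{HLW}. We store one value per cluster and sketch only the differences, which takes $\tO(|J|+d\alpha^{-2})$ numbers for every $t$. The cost of $f$ limits the product $t^2|J|$, and balancing $|J|$ against $dt^2$ produces the term $\sqrt{kd}$.

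\subsection{Other Related Work}

\paragraph{Coresets for mixtures.}
Feldman, Kfir and Wu~\cite{FKW} allow arbitrary covariances when the data lie on a grid, with a size that depends on the input. Huang, Sudhir and Vishnoi~\cite{HSV} treat mixtures of time series. Fiedler and Gritzmann~\cite{FG} study anisotropic clustering under weight constraints.

\paragraph{Coresets for clustering.}
Recent work gives tight bounds for $(k,z)$-clustering~\cite{HHLX} and for its capacitated version~\cite{PSS}. These papers measure distances in one fixed metric, whereas each component of a mixture brings its own. We do not use their results. Our sampling distribution is a stratified form of the sensitivity sampling analyzed for $k$-means in~\cite{BCPSS}.

\section{Coreset Lower Bounds}

\subsection{From mixtures to minima of quadratics}

\begin{lemma}[Dilation]\label{lem:scale}
Fix a covariance type and a finite set $P$. Suppose that every dilate $TP$, $T>0$, has an $\eps$-coreset of size at most $N$. Then some $w:P\to\R_{\ge0}$ with at most $N$ nonzero values satisfies
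\begin{equation}\label{eq:hard}
\Bigl|\sum_{x\in P}(w(x)-1)f(x)\Bigr|\le\eps f(P)
\end{equation}
for every $f(x)=\min_{i\in[k]}(x-\mu_i)^\top\Sigma_i^{-1}(x-\mu_i)$ with all $\Sigma_i$ admissible for that type.
\end{lemma}

\begin{proof}
Let $w_T$ be the weights for $TP$, viewed as a function on $P$. Fix $\mu\notin P$ and test the coreset on the single Gaussian $N(T\mu,I)$. This gives $\sum_xw_T(x)\|x-\mu\|^2\le(1+\eps)\sum_x\|x-\mu\|^2$, so the $w_T$ are bounded. Let $w$ be a subsequential limit as $T\to\infty$. It has at most $N$ nonzero values.

Given $f$, take the mixture $\theta_T$ with means $T\mu_i$, covariances $\Sigma_i$ and $\zeta_i=1/k$. Then
\[
\tfrac12T^2f(x)\le\phi_{\theta_T}(Tx)\le\tfrac12T^2f(x)+\ln k .
\]
Divide the coreset guarantee by $T^2/2$ and pass to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

Let $C_0\ge5$ be an absolute constant such that a $p\times p$ matrix of independent uniform signs has operator norm at most $C_0\sqrt p$ with probability at least $1-2e^{-p}$~\cite[Theorem 4.4.5]{Ver}. Set
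\[
\eta=(1-\lambda)/C_0<1/4,\qquad K=\lfloor k/(2h)\rfloor,\qquad d'=\lfloor d/(3h)\rfloor .
\]
We take $c$ small and $C$ large in terms of $\lambda$ and $h$. In particular $K\ge k/(4h)$ and $d'\ge d/(6h)$. Let $p$ be an integer with
\begin{equation}\label{eq:p}
p=1\qquad\text{or}\qquad C\ln(kd)\le p\le\min\bigl\{\sqrt{k/(2d)},\ d',\ c^2\eps^{-2}\bigr\}.
\end{equation}

\begin{proposition}\label{prop}
For every $p$ as in~\eqref{eq:p} there is a set $P\subset\R^d$ of $\Omega_{\lambda,h}(kdp\,\eps^{-2})$ points such that every $w:P\to\R$ with fewer than $|P|/2$ nonzero values violates~\eqref{eq:hard} for some $f$ with full covariances. If $p=1$, diagonal covariances suffice.
\end{proposition}

The theorem follows from this and Lemma~\ref{lem:scale}. For diagonal covariances take $p=1$. For full covariances take the largest $p$ allowed by~\eqref{eq:p}. Either $p=\Omega(\min\{\sqrt{k/d},d,\eps^{-2}\})$, or this minimum is $O(\log(kd))$ and $p=1$. In both cases $dp=\Omega(D(k,d,\eps)/\log(kd))$. The rest of this section proves the proposition.

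\paragraph{Construction of $P$.}
Let $t=\sqrt p$ and $\Delta=\lfloor c^2/(\eps^2p)\rfloor\ge1$.

\emph{Offsets.} Choose unit vectors $v_1,\dots,v_K\in\R^{d'}$ with $\ip{v_i}{v_{i'}}\le1/2$ for $i\ne i'$. They exist because $d\ge C\ln k$.

\emph{Anchors.} Choose $\lfloor d'/p\rfloor$ disjoint groups of $p$ elements in $[d']$. Let $\mathcal A$ be the set of ordered pairs $j=(a,b)$ with $a$ and $b$ in the same group, where $a=b$ is allowed. Then $B:=|\mathcal A|\in[pd'/2,\,pd']$. Put $z_j=(e_a,e_b)\in\R^{2d'}$.

\emph{A hypergraph.} Take $h$ sides, each a copy of $[K]\times\mathcal A$. An edge $((i_1,j_1),\dots,(i_h,j_h))$ has one vertex on each side. Choose any set of distinct edges in which every vertex on side $1$ has degree exactly $\Delta$. If $p>1$, use only edges with $j_1=\dots=j_h$.

There are enough edges to choose from, because $\Delta\le c^2(k+d)^{h-1}$. If $p=1$, each vertex lies in $(Kd')^{h-1}\ge((k+d)/(24h^2))^{h-1}$ candidate edges. If $p>1$, then $k\ge d$, and each vertex lies in $K^{h-1}\ge((k+d)/(8h))^{h-1}$ candidate edges.

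\emph{Points.} Choose $h$ orthogonal blocks in $\R^d$, each of the form $\R^{2d'}\oplus\R^{d'}$. We call the two summands the anchor part and the offset part. To each edge associate the point
\[
x=\bigoplus_{l=1}^h\,(t z_{j_l},\,v_{i_l}),\qquad\text{so that }\|x\|^2=h(2t^2+1).
\]
Let $X$ be the set of these $KB\Delta$ points. We identify each point with its edge. The set $P$ consists of $p$ translates of $X$, placed sufficiently far apart. Hence $|P|=pKB\Delta=\Omega_{\lambda,h}(kdp\,\eps^{-2})$.

\paragraph{The test functions.}
Suppose $w$ has fewer than $|P|/2$ nonzero values. Then $w$ vanishes on at least half of some copy. After a translation, this copy is $X$ itself.

A \emph{signing} gives a sign $s_l(i,j)\in\{\pm1\}$ to each vertex $(i,j)$ on each side $l$. For $l\in[h]$ and $i\in[K]$, let $S_{l,i}$ be the $d'\times d'$ matrix with entry $s_l(i,(a,b))$ at each $(a,b)\in\mathcal A$ and zeros elsewhere. It is block diagonal with $p\times p$ blocks. Call the signing \emph{good} if $\|S_{l,i}\|\le C_0t$ for all $l,i$. When $p=1$, every signing is good.

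For a good signing $s$, we define $f_s$ from the following components.
\begin{enumerate}
\item For each $(l,i)$, take the mean $tv_i$ in the offset part of block $l$. The inverse covariance is
\[
I-\frac{\eta}{t}\begin{pmatrix}0&S_{l,i}\\S_{l,i}^\top&0\end{pmatrix}
\]
on the anchor part of block $l$, and the identity elsewhere. Its eigenvalues lie in $[\lambda,2-\lambda]\subseteq[\lambda,1/\lambda]$.
\item For each of the other $p-1$ copies and each $j\in\mathcal A$, take identity covariance and, as the mean, the corresponding translate of $\bigoplus_l(tz_j,0)$.
\end{enumerate}
There are $hK+(p-1)B\le k$ components, by~\eqref{eq:p}. We repeat one of them to reach exactly $k$. The copies are far enough apart that each point is served by a component of its own copy.

If $p=1$, all the covariances are diagonal in one orthonormal basis, which uses the vectors $(e_a,\pm e_a)/\sqrt2$ on the anchor parts. A rotation of the instance then makes them diagonal.

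\begin{claim}[Values of $f_s$]\label{cl:val}
Let $c_0=h(2t^2+1)+t^2-2t$. For each $x\in X$, with edge $((i_l,j_l))_{l\le h}$,
\[
f_s(x)=c_0-2\eta t\max_{l\in[h]}s_l(i_l,j_l).
\]
On $P\setminus X$, the function $f_s$ does not depend on $s$. Moreover, $f_s(P)\le5hp|X|$.
\end{claim}

\begin{proof}
At $x\in X$, component $(l,i)$ has the value
\[
\|x\|^2+t^2-2t\ip{v_{i_l}}{v_i}-2\eta t\,s_l(i,j_l).
\]
For $i=i_l$ this equals $c_0-2\eta t\,s_l(i_l,j_l)\le c_0+2\eta t$. For $i\ne i_l$ it is at least $c_0+t-2\eta t$, which is larger because $\eta<1/4$. This proves the formula, and also $f_s(x)\le(3h+1)p$.

Other copies exist only when $p>1$, in which case $j_1=\dots=j_h$ on every edge. Each of their points therefore costs at most $h$, and is served by a component that does not depend on $s$. Adding up gives $f_s(P)\le(4h+1)p|X|$.
\end{proof}

\paragraph{Choosing the signs.}
Write $\delta_x=w(x)-1$.

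\begin{claim}[A good signing with large correlation]\label{cl:sign}
Some good signing satisfies
\[
\sum_{x\in X}\delta_x\prod_{l=1}^hs_l(i_l,j_l)\ \ge\ \frac{3^{1-h}}{4}\cdot\frac{|X|}{\sqrt\Delta}.
\]
\end{claim}

\begin{proof}
Choose the signs on sides $2,\dots,h$ independently and uniformly. For a vertex $u$ on side $1$, put
\[
Q_u=\sum_{x\ni u}\delta_x\prod_{l=2}^hs_l(i_l,j_l),
\]
and let $s_1(u)$ be the sign of $Q_u$. If $Q_u=0$, use a fresh fair coin. The sum in the claim then equals $V:=\sum_u|Q_u|$.

Distinct edges through $u$ give distinct monomials. Hence $\|Q_u\|_2^2=\sum_{x\ni u}\delta_x^2\ge n_u$, where $n_u\le\Delta$ counts the edges through $u$ on which $w$ vanishes. Therefore
\[
W:=\sum_u\|Q_u\|_2\ \ge\ \sum_u\frac{n_u}{\sqrt\Delta}\ \ge\ \frac{|X|}{2\sqrt\Delta}.
\]
Bonami's inequality states that $\|Q\|_4\le3^{r/2}\|Q\|_2$ for a polynomial $Q$ of degree $r$ in uniform signs~\cite[Chapter 9]{OD}. H\"older's inequality gives $\|Q\|_2^3\le\|Q\|_1\|Q\|_4^2$. Together they yield $\E V\ge3^{1-h}W$. Also $\|V\|_2\le W$ by the triangle inequality.

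Next we bound the probability that the signing is not good. It is zero if $p=1$, so let $p>1$. Then $Q_{(i,j)}$ involves only signs whose anchor index is $j$. It changes sign when we negate all the side-$2$ signs with that index. So, for each fixed $i$, the signs $s_1(i,j)$ with $j\in\mathcal A$ are independent and uniform. Thus every block of every $S_{l,i}$, including those with $l=1$, is a uniform sign matrix. There are at most $kd$ blocks. Since $p\ge C\ln(kd)$, a union bound gives
\[
\Pr[\text{not good}]\le2kd\,e^{-p}\le9^{1-h}/4 .
\]
By Cauchy--Schwarz, $\E[V\mathbf 1_{\text{good}}]\ge\E V-\|V\|_2\Pr[\text{not good}]^{1/2}\ge3^{1-h}W/2$. The claim follows.
\end{proof}

\paragraph{Coreset lower bound for $P$.}
Let $s$ be the signing from Claim~\ref{cl:sign}. For $\tau\in\{\pm1\}^h$, let $\tau s$ be obtained by multiplying the signs on side $l$ by $\tau_l$. It is again good. On $\{\pm1\}^h$ we have $\max_ly_l=1-2\prod_l\frac{1-y_l}{2}$, and in this polynomial the coefficient of $y_1\cdots y_h$ has absolute value $2^{1-h}$. Average over a uniform $\tau$ and apply Claim~\ref{cl:val}. The points outside $X$ contribute zero, so
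\[
\Bigl|\E_\tau\Bigl[\tau_1\cdots\tau_h\sum_{x\in P}\delta_xf_{\tau s}(x)\Bigr]\Bigr|
=2^{2-h}\eta t\,\Bigl|\sum_{x\in X}\delta_x\prod_ls_l(i_l,j_l)\Bigr|
\ \ge\ \frac{\eta t|X|}{6^h\sqrt\Delta}\ \ge\ \frac{\eta}{6^hc}\,\eps p|X| .
\]
If~\eqref{eq:hard} held for every $f_{\tau s}$, the left side would be at most $5h\eps p|X|$. This is a contradiction once $c<\eta/(5h\,6^h)$. Proposition~\ref{prop}, and with it Theorem~\ref{thm:lb}, is proved. \qed

\section{Coreset Upper Bounds}

\subsection{Reduction to minima of quadratics}

A \emph{component} is a function $g(x)=(x-\mu)^\top M(x-\mu)+\beta$ with $0\preceq M\preceq I$ and $\beta\ge0$. According to the covariance type, $M$ is arbitrary, diagonal, or a multiple of $I$. We can write $g(x)=\|Ax-b\|^2$ for a $(d+1)\times d$ matrix $A$ with $\|A\|\le1$. Let $\calF$ be the class of minima of $k$ components. For every $f\in\calF$, the function $\sqrt f$ is $1$-Lipschitz.

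\begin{lemma}[Mixtures are averages]\label{lem:gumbel}
For every mixture $\theta$ there is a random $f\in\calF$ of the same type such that $\E f(x)=2\lambda\phi_\theta(x)$ for all $x$. Moreover, $f(x)\ge\lambda^2\min_i\|x-\mu_i\|^2$ always holds.
\end{lemma}

\begin{proof}
Discard the components with $\zeta_i=0$. Let $q_i(x)=\frac12(x-\mu_i)^\top\Sigma_i^{-1}(x-\mu_i)$, and let $U,U_1,\dots,U_k$ be independent standard exponential variables. For positive numbers $c_i$, the variable $\min_iU_i/c_i$ has the law of $U/\sum_ic_i$. Put $\gamma_i=\ln(U_i/\zeta_i)$. Taking $c_i=\zeta_ie^{-q_i(x)}$, and then $c_i=\zeta_i$, gives
\[
\E\min_i(q_i(x)+\gamma_i)=\E\ln U+\phi_\theta(x),\qquad \E\min_i\gamma_i=\E\ln U .
\]
So $f=2\lambda\min_i(q_i+\gamma_i-\min_l\gamma_l)$ has the required mean. Its offsets are nonnegative, and its matrices $\lambda\Sigma_i^{-1}$ have eigenvalues in $[\lambda^2,1]$.
\end{proof}

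\subsection{The sampling algorithm}

Let $a_1,\dots,a_k$ be the given $k$-means centers and $P_1,\dots,P_k$ their clusters. Empty clusters are ignored. Put $n_j=|P_j|$, $R_j=\sum_{x\in P_j}\|x-a_j\|^2$ and $R=\sum_jR_j$. If $R=0$, there are at most $k$ distinct points and we keep them all. Otherwise define, for $x\in P_j$,
\[
r_j^2=\frac{R_j+R/k}{n_j},\qquad \rho_x^2=\|x-a_j\|^2+r_j^2,\qquad s_j=\sum_{x\in P_j}\rho_x^2=2R_j+R/k .
\]
Given an integer $\Gamma\ge k$, the algorithm has two steps.
\begin{enumerate}
\item For each $j$, draw a multiset $S_j$ of $\Gamma_j=\lceil\Gamma s_j/R\rceil$ independent points from $P_j$. Point $x$ is drawn with probability $\rho_x^2/s_j$ and gets weight $w_x=s_j/(\Gamma_j\rho_x^2)$. Let $S=\bigcup_jS_j$.
\item Rescale the weights in each $S_j$ so that they sum to $n_j$. Call the result $w'$.
\end{enumerate}
The following facts are immediate from the definitions:
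\begin{equation}\label{eq:facts}
\frac Rk\le s_j\le2n_jr_j^2,\qquad \sum_js_j\le3R,\qquad \frac\Gamma k\le\Gamma_j\le\frac{2\Gamma s_j}{R},\qquad w_x\rho_x^2=\frac{s_j}{\Gamma_j}\le\frac R\Gamma .
\end{equation}
In particular $|S|\le6\Gamma$. The covariance type enters only through two numbers:
\[
(\omega,\nu)=(d,d^2)\ \text{(full)},\qquad(d,d)\ \text{(diagonal)},\qquad(1,d)\ \text{(spherical)}.
\]
Put $D_*=\omega+\min\{\sqrt{k\omega},\,\omega\eps^{-2},\,\nu\}$ and $L=\ln\Gamma$. In the rest of the paper, $\lesssim$ hides absolute constants.

\begin{theorem}[Sampling for $\calF$]\label{thm:F}
Let $\eps\in(0,1/2)$, and let $\Gamma\ge3$ satisfy $\Gamma\ge C_1kD_*\eps^{-2}L^6$ for a large absolute constant $C_1$. With probability at least $0.9$, every $f\in\calF$ satisfies
\[
\Bigl|\sum_{x\in S}w'_xf(x)-f(P)\Bigr|\lesssim\eps\,(f(P)+R).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
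Every $f$ from Lemma~\ref{lem:gumbel} has $R=O(\lambda^{-2})f(P)$, since $R$ is within a constant factor of the optimal $k$-means cost. Apply Theorem~\ref{thm:F} with error a small constant times $\lambda^2\eps$. All these $f$ are then approximated within $1\pm\eps$, and so is their average $2\lambda\phi_\theta$. The three sizes come from the three values of $(\omega,\nu)$. The running time is dominated by assigning points to centers; if $\Gamma>n$ we simply return $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:F}}

For $x\in P_j$ let $\partial f(x)=f(x)-f(a_j)$. Let $t_j=t_j(f)$ be the least $t\in\{1,2,4,\dots\}$ with $f(a_j)\le t^2r_j^2$. Since $\sqrt f$ is $1$-Lipschitz,
\begin{equation}\label{eq:env}
|\partial f(x)|\le3t_j\rho_x^2\qquad\text{and}\qquad n_jf(a_j)\le2f(P_j)+2R_j .
\end{equation}
Combining the second inequality with $t_j^2r_j^2\le r_j^2+4f(a_j)$ and~\eqref{eq:facts} gives
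\begin{equation}\label{eq:budget}
\sum_jt_j^2s_j\le2\sum_jn_j\bigl(r_j^2+4f(a_j)\bigr)\le20\,(f(P)+R).
\end{equation}

For a set $J$ of clusters, write $S_J=\bigcup_{j\in J}S_j$ and $s(J)=\sum_{j\in J}s_j$. For $1\le t\le1/\eps$, let
\[
V_{t,J}=\Bigl\{\bigl(\partial f(x)/(t\rho_x^2)\bigr)_{x\in S_J}\ :\ f\in\calF,\ f(a_j)\le t^2r_j^2\text{ for all }j\in J\Bigr\}\subseteq[-3,3]^{S_J}.
\]
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Covering number]\label{lem:cover}
Let $E_{t,J}=\omega+\min\{|J|,\,\omega t^2,\,\nu\}$. For every outcome of the sampling and every $\alpha\in[1/\Gamma,1]$, the set $V_{t,J}$ has an $\alpha$-cover in $\ell_\infty$ of cardinality $\exp(O(kE_{t,J}\,\alpha^{-2}L^2))$.
\end{lemma}

\paragraph{Symmetrization.}
The samples are independent, and $\E\sum_{x\in S}w_x\partial f(x)=\sum_{x\in P}\partial f(x)$. With independent uniform signs $\sigma_x$, standard symmetrization gives
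\begin{equation}\label{eq:sym}
\E\sup_{f\in\calF}\frac{\bigl|\sum_{x\in S}w_x\partial f(x)-\sum_{x\in P}\partial f(x)\bigr|}{f(P)+R}
\le2\,\E\sup_{f\in\calF}\frac{\bigl|\sum_{x\in S}\sigma_xw_x\partial f(x)\bigr|}{f(P)+R}.
\end{equation}
We fix $S$ and bound the expectation over $\sigma$.

\paragraph{Chaining.}
Let $c_x=\Gamma w_x\rho_x^2/R\in(0,1]$. For a power of two $t\le1/\eps$ and a nonempty $J$, let $N_J=|S_J|$ and
\[
Z_{t,J}=\sup_{v\in V_{t,J}}\Bigl|\sum_{x\in S_J}\sigma_xc_xv_x\Bigr| .
\]
Chain through the covers of Lemma~\ref{lem:cover} at the scales $\alpha=1,\frac12,\frac14,\dots$, stopping at the last one that is at least $1/\Gamma$. A link at scale $\alpha$ has Euclidean norm $O(\alpha\sqrt{N_J})$, and there are $\exp(O(kE_{t,J}\alpha^{-2}L^2))$ such links. By the subgaussian maximal inequality, each of the $O(L)$ scales contributes $O(L\sqrt{N_JkE_{t,J}})$ in expectation. The remainder after the last scale contributes $O(N_J/\Gamma)=O(1)$. Hence
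\[
\E_\sigma Z_{t,J}\lesssim L^2\sqrt{N_JkE_{t,J}} .
\]
Flipping one sign changes $Z_{t,J}$ by at most $6$. By McDiarmid's inequality, $(Z_{t,J}-\E_\sigma Z_{t,J})/\sqrt{N_J}$ is $O(1)$-subgaussian. There are $O(2^kL)$ pairs $(t,J)$, so the maximum of these variables has expectation $O(\sqrt{k+L})$. It follows that
\[
Y:=\max_{t,J}\frac{Z_{t,J}}{L^2\sqrt{N_JkE_{t,J}}}\qquad\text{satisfies}\qquad\E_\sigma Y\lesssim1 .
\]

\paragraph{Summing over levels.}
Fix $f\in\calF$ and put $H=1+f(P)/R$. For a power of two $t\le1/\eps$, let $J=\{j:t_j(f)=t\}$ and $y=t^2s(J)/R$. By~\eqref{eq:budget} we have $y\le20H$. By~\eqref{eq:facts} we have $N_J\le2\Gamma s(J)/R$ and $|J|\le ks(J)/R$. Thus
\[
\min\{|J|,\omega t^2\}\le\sqrt{\omega t^2|J|}\le\sqrt{k\omega y}.
\]
Since also $\omega t^2\le\omega\eps^{-2}$, we get $E_{t,J}\le D_*\max\{1,\sqrt y\}$, and so $yE_{t,J}\lesssim H^2D_*$. Therefore
\[
\Bigl|\sum_{x\in S_J}\sigma_xw_x\partial f(x)\Bigr|\le\frac{tR}{\Gamma}Z_{t,J}
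\le RYL^2\sqrt{\frac{2kyE_{t,J}}{\Gamma}}\lesssim(f(P)+R)\,YL^2\sqrt{\frac{kD_*}{\Gamma}} .
\]
There are $O(L)$ such levels. By the choice of $\Gamma$, together they contribute $O(\eps Y)(f(P)+R)$.

A cluster with $t_j>1/\eps$ contributes at most $\sum_{x\in S_j}3t_jw_x\rho_x^2=3t_js_j\le3\eps t_j^2s_j$. By~\eqref{eq:budget}, these clusters contribute at most $60\eps(f(P)+R)$ in total.

So the right side of~\eqref{eq:sym} is $O(\eps)$. By Markov's inequality, the supremum on its left side is $O(\eps)$ with probability at least $0.95$.

\paragraph{Cluster weights.}
The total weight $\hat n_j=\sum_{x\in S_j}w_x$ has mean $n_j$. Each of its terms is at most $s_j/(\Gamma_jr_j^2)\le2n_j/\Gamma_j$. By Hoeffding's inequality and $\Gamma_j\ge\Gamma/k$, we have $|\hat n_j-n_j|\le\eps n_j$ for all $j$, except with probability $2k\exp(-\eps^2\Gamma/(2k))\le0.05$. Now
\[
\sum_{x\in S}w_xf(x)-f(P)=\Bigl(\sum_{x\in S}w_x\partial f(x)-\sum_{x\in P}\partial f(x)\Bigr)+\sum_j(\hat n_j-n_j)f(a_j).
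\]
We have just bounded the first term by $O(\eps)(f(P)+R)$. By~\eqref{eq:env}, the second is at most $2\eps(f(P)+R)$ in absolute value. Finally, Step~2 multiplies each weight by a factor in $1\pm2\eps$. Since $f\ge0$, this changes the estimate by a further $O(\eps)(f(P)+R)$. \qed

\section{Final Remarks}

We have determined the coreset size for full and diagonal Gaussian mixtures up to logarithmic factors, in the range of Theorem~\ref{thm:lb}. The two types have the same complexity when $k\le d$. For larger $k$, the off-diagonal entries let one component act on more than $d$ clusters, and the optimal size for full covariances can be polynomially larger.

Several questions remain. Our lower bound does not cover $d=o(\log k)$, or errors smaller than every inverse polynomial in $k+d$. Some restriction on $\eps$ is needed: for $k=1$, Carath\'eodory's theorem gives an exact coreset of size $O(d^2)$. We have also treated $\lambda$ as a constant, and we do not claim that the dependence on $\lambda$ in Theorem~\ref{thm:ub} is optimal.

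\appendix
\section{Proof of Lemma~\ref{lem:cover}: Bounding the Covering Number}\label{app}

We use four known facts. In the first three, $\mathcal Y$ is a set of $N\ge2$ vectors, $\gamma\in(0,1)$, and $m=O(\gamma^{-2}\log N)$.
\begin{enumerate}
\item[(F1)] There is a linear map $\Pi$ into $\R^m$ with $|\ip{\Pi u}{\Pi u'}-\ip u{u'}|\le\gamma\|u\|\|u'\|$ for all $u,u'\in\mathcal Y$~\cite{JL}.
\item[(F2)] There is a map $T$ into $\R^m$ with $\|T(x)-T(\mu)\|^2\in(1\pm\gamma)\|x-\mu\|^2$ for all $x\in\mathcal Y$ and all $\mu\in\R^d$~\cite{NN}.
\item[(F3)] There is a linear map $\Pi$ into $\R^m$ such that every $y\in\R^d$ has some $y'\in\R^m$ with $|\ip{\Pi u}{y'}-\ip uy|\le\gamma\|u\|\|y\|$ for all $u\in\mathcal Y$~\cite{NN}.
\item[(F4)] Any $N$ real polynomials of degree at most $2$ in $q$ variables realize at most $(O(N))^q$ sign patterns in $\{-,0,+\}^N$~\cite{War,PR}.
\end{enumerate}
Fact (F3) is the one from which the additive terminal embedding of~\cite{HLW} is built.

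\paragraph{Reduction to one component.}
For $x\in S_J$, let $[\,\cdot\,]_x$ denote clipping to the interval $[0,4t^2\rho_x^2]$. Suppose $f=\min_ig_i$ satisfies $f(a_j)\le t^2r_j^2$ for all $j\in J$. Then $f(x)\le(tr_j+\rho_x)^2\le4t^2\rho_x^2$ for $x\in S_j$, and so $f(x)=\min_i[g_i(x)]_x$.

Round each $f(a_j)$ to a multiple of $\alpha tr_j^2/2$. Since $|J|\le k$ and $t,1/\alpha\le\Gamma$, there are $\exp(O(kL))$ outcomes. It now suffices to approximate the vectors $([g(x)]_x)_{x\in S_J}$, over all single components $g$, to within $\alpha t\rho_x^2/2$ in coordinate $x$, using $\exp(O(E_{t,J}\alpha^{-2}L^2))$ vectors. Taking $k$-tuples of these vectors and their coordinatewise minima then gives the cover.

\paragraph{Counting by parameters.}
A \emph{$q$-parameter family} is a set of vectors of the form $\tilde g(x)=Q_x(\psi)$, $\psi\in\R^q$, where each $Q_x$ is a fixed polynomial of degree at most $2$. Clip such a vector and round coordinate $x$ down to a multiple of $\alpha t\rho_x^2/4$. The result is determined by the signs of $O(|S_J|t/\alpha)=O(\Gamma^3)$ polynomials. By (F4), there are $\exp(O(qL))$ results.

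So it is enough to exhibit a $q$-parameter family that contains, for each component $g$, a vector $\tilde g$ with
\begin{equation}\label{eq:sur}
\bigl|[\tilde g(x)]_x-[g(x)]_x\bigr|\le\alpha t\rho_x^2/4\qquad\text{for all }x\in S_J .
\end{equation}
A union of $k$ such families is equally good, since $\ln k\le L$. We give three constructions, with
\[
q=O(\nu),\qquad q=O(\omega t^2\alpha^{-2}L),\qquad q=|J|+O(\omega\alpha^{-2}L).
\]
The smallest of these is $O(E_{t,J}\alpha^{-2}L)$, which proves the lemma. Diagonal components are full components and have the same $\omega$, so they need separate treatment only in the first construction.

\paragraph{Exact description.}
The value $g(x)$ is linear in the coefficients of the polynomial $g$. There are $O(d^2)$ free coefficients for the full type, $2d+1$ for the diagonal type, and $d+2$ for the spherical type. Thus $\tilde g=g$ works with $q=O(\nu)$.

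\paragraph{Multiplicative sketch.}
Let $\gamma=\alpha/(32t)$. Any $\tilde g$ with $\tilde g(x)\in(1\pm\gamma)g(x)$ satisfies~\eqref{eq:sur}. Indeed, if $g(x)\le8t^2\rho_x^2$, the error is at most $\alpha t\rho_x^2/4$. Otherwise both values are clipped to $4t^2\rho_x^2$.

For $g(x)=\|Ax-b\|^2$, apply (F1) to the vectors $Ax-b$ with $x\in S_J$, and put $\tilde g(x)=\|\tilde Ax-\tilde b\|^2$, where $\tilde A=\Pi A$ and $\tilde b=\Pi b$. The map $\Pi$ depends on $g$. This does no harm, because $\tilde g$ always belongs to one fixed family, whose parameters are the $m(d+1)$ entries of $(\tilde A,\tilde b)$.

For a spherical component $g(x)=\kappa\|x-\mu\|^2+\beta$, with $\kappa\in[0,1]$, apply (F2) once to $S_J$. Put $\tilde g(x)=\kappa\|T(x)-T(\mu)\|^2+\beta$. This is linear in $m+2$ coefficients. In both cases $q=O(\omega t^2\alpha^{-2}L)$.

\paragraph{Additive sketch.}
Let $\gamma=\alpha/44$. For $x\in S_j$ write $u=x-a_j$, so that $\|u\|\le\rho_x$. We will construct $\tilde g$ with
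\begin{equation}\label{eq:add}
|\tilde g(x)-g(x)|\le\gamma\rho_x\bigl(\rho_x+2\sqrt{g(a_j)}\bigr).
\end{equation}
This implies~\eqref{eq:sur}. If $\sqrt{g(a_j)}\le5t\rho_x$, the right side is at most $11\gamma t\rho_x^2=\alpha t\rho_x^2/4$. Otherwise $\rho_x<\sqrt{g(a_j)}/5$. Then $g(x)\ge0.64\,g(a_j)$, and the right side is at most $0.01\,g(a_j)$. Both $g(x)$ and $\tilde g(x)$ then exceed $4t^2\rho_x^2$, so their clipped values agree.

For $g(x)=\|Ax-b\|^2$ we have
\[
g(x)=g(a_j)+\|Au\|^2+2\ip{Au}{Aa_j-b}.
\]
Apply (F1) to all the vectors $Au$ and $Aa_j-b$. With $\tilde A=\Pi A$ and $\tilde b=\Pi b$, set
\[
\tilde g(x)=g(a_j)+\|\tilde Au\|^2+2\ip{\tilde Au}{\tilde Aa_j-\tilde b}.
\]
Since $\|Au\|\le\rho_x$ and $\|Aa_j-b\|=\sqrt{g(a_j)}$, inequality~\eqref{eq:add} holds. The parameters are the $|J|$ numbers $g(a_j)$, treated as free, and the $m(d+1)$ entries of $(\tilde A,\tilde b)$.

For $g(x)=\kappa\|x-\mu\|^2+\beta$, apply (F3) once to all the vectors $u$. Let $a_*$ be the point of $\{a_j:j\in J\}$ nearest to $\mu$, and let $y'$ correspond to $y=a_*-\mu$. Set
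\[
\tilde g(x)=g(a_j)+\kappa\bigl(\|u\|^2+2\ip u{a_j-a_*}+2\ip{\Pi u}{y'}\bigr).
\]
The error is at most $2\kappa\gamma\|u\|\|y\|$. Since $\kappa\|y\|\le\sqrt\kappa\,\|a_j-\mu\|\le\sqrt{g(a_j)}$, inequality~\eqref{eq:add} holds. For each of the at most $k$ choices of $a_*$, this is a family with $|J|+m+1$ parameters.

In both cases $q=|J|+O(\omega\alpha^{-2}L)$, which completes the proof. \qed

\end{document}
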